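\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[comma]{natbib}

\theoremstyle{plain} \newtheorem{lemma}{Lemma}
\theoremstyle{plain} \newtheorem{proposition}{Proposition}
\theoremstyle{definition} \newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\vb}{\bar v}
\newcommand{\eop}{\hfill\qedsymbol}

\title{\bf Declining Prices under Arbitrary Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of two identical objects, one after the other, to risk averse buyers with unit demand and independent private values. McAfee and Vincent (1993) showed that prices decline in this model if absolute risk aversion is nondecreasing. They also showed that their equilibrium does not exist in the more plausible case of decreasing absolute risk aversion. It has remained open whether risk aversion by itself produces declining prices. We show that it does. With no restriction on how risk aversion varies with wealth, the twice-repeated first price and second price auctions have a symmetric equilibrium, possibly in mixed strategies. In every symmetric equilibrium the expected price in the first round is at least the expected price in the second, and it is strictly higher if utility is strictly concave. For the second price auction, both results extend to privately known risk attitudes and to the sale of several objects in each round.
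\end{abstract}

\section{Introduction} \label{sec:introduction}
Identical objects are often auctioned in sequence, and the later ones tend to sell for less. This has been observed for wine, condominiums, flowers, and many other goods.\footnote{See \citet{Ash89}, \citet{AG92}, and \citet{BOP01}.} The pattern is called the \textit{declining price anomaly} because the standard model, with risk neutral buyers and independent private values, predicts a constant expected price \citep{Web83,MW00}. \citet{Ash89} proposed risk aversion as the cause: waiting is a gamble, and buyers pay a premium to avoid it.

\citet{MV93} examined this explanation in a model with two rounds. They found an equilibrium in increasing pure strategies, with declining prices, when absolute risk aversion is nondecreasing. They also proved that there is no such equilibrium under \textit{decreasing absolute risk aversion} (henceforth, DARA). A buyer with a higher value is effectively richer. Under DARA he is more willing to gamble on the second round, and he may prefer to bid below a buyer with a lower value. Since DARA is the usual assumption about behavior toward risk, their result has been read as evidence against the explanation; see, e.g., \citet{BS94} and \citet{Mez11}.

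Two questions are left open by this analysis. Is there a symmetric equilibrium for general concave utility? If there is, must prices decline? The answer to the second question is not evident. When bids are not ordered by values, a buyer with a low value may take the first object and leave stronger buyers to compete for the second, which pushes the second price up.

We answer both questions in the model of McAfee and Vincent. For any number of buyers, any atomless distribution of values, and any differentiable concave utility, we show that:
\begin{enumerate}[(i)]
\item
The twice-repeated first price and second price auctions each have a symmetric equilibrium, and ties have probability zero in every symmetric equilibrium (Lemma~\ref{lemma:rank} and Proposition~\ref{prop:existence}).
\item
In every symmetric equilibrium of the second price auction, the expected price falls by at least an explicit risk premium. The premium is positive if utility is strictly concave (Proposition~\ref{prop:sp}).
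\item
In every symmetric equilibrium of the first price auction, the prices form a supermartingale. The expected price falls strictly if utility is strictly concave (Proposition~\ref{prop:fp}).
\end{enumerate}
The condition of McAfee and Vincent is therefore needed for bids to be ordered by values, but it is not needed for prices to decline.

We do not compute the equilibria. Each result instead rests on the incentives of one well-chosen buyer. For existence, this is the buyer with the \textit{lowest} value among those who make a given bid. His chances in the second round worsen as more of that group stays in, and this rules out ties. For the price trend, it is the buyer with the \textit{highest} value among those who bid below a given level. If the winning bid is below that level, he is sure to win the second round, so all that he can gain by raising his bid is insurance against the second price. He declines this insurance, and hence it cannot be cheaper than fair.

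\textbf{Related work:} The papers closest to ours keep the increasing equilibrium by changing the preferences. \citet{Mez11} takes utility to be additively separable in the value and the price, with a convex cost of paying. \citet{HZ15} allow general non-quasilinear utilities whose marginal utility is log-supermodular in the payment and the type. Their condition is compatible with DARA when types describe exposure to background risk, but for a utility of the form $u(v-p)$ it is again nondecreasing absolute risk aversion. Both papers allow any number of rounds, whereas we have two. Apart from examples, we know of no result on existence or on the price trend for risk averse buyers when the increasing equilibrium fails. \citet{Leb24} obtains declining prices for risk neutral buyers in certain inefficient equilibria of the second price auction.

General existence theorems do not settle the first question. The method of \citet{Ath01} needs the single crossing property that DARA destroys. The theorem of \citet{JSSZ02} does without it, but lets the tie-breaking rule depend on the buyers' types. Ties are a real concern here: \citet{LM16} find pooling in the first round when reserve prices decrease. Our existence proof combines the distributional strategies of \citet{MW85} with the price-setting player of \citet{AD54}. Bounding prices by upward deviations alone is also central to \citet{BBM17}, who study a single first price auction.

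\textbf{Outline of this paper:} Section~\ref{sec:model} sets up the model. Section~\ref{sec:second} solves the second round. Section~\ref{sec:first} describes the equilibria of the first round and establishes existence. Section~\ref{sec:prices} proves that prices decline. Section~\ref{sec:discussion} gives extensions and states what remains open, and Section~\ref{sec:conclusions} concludes.

\section{Model and Notation} \label{sec:model}
A seller offers two identical objects to $N\geq 3$ buyers, each of whom wants one. A buyer with value $v$ gets utility $u(v-p)$ from buying an object at price $p$, and zero if he buys nothing.\footnote{We use ``increasing'' and ``decreasing'' in the strict sense.}

\begin{assumption} \label{as:values}
The values are privately known and are drawn independently from an atomless distribution $F$ on $[0,\vb]$.
\end{assumption}

\begin{assumption} \label{as:utility}
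The function $u:\R\to\R$ is continuous and increasing, with $u(0)=0$. It is concave and continuously differentiable on $(0,\infty)$.
\end{assumption}

Assumption~\ref{as:utility} places no restriction on how risk aversion varies with wealth. It allows, for instance, $u(x)=x^{\rho}$ for $x\geq0$ with $0<\rho\leq1$. We call $u$ \textit{strictly concave} if it is so on $(0,\infty)$.

One object is sold in each of two rounds by sealed bids in $[0,\vb]$. In the \textit{first price auction} the winner of each round pays his own bid. In the \textit{second price auction} he pays the highest losing bid. After bidding, each buyer draws a lottery number uniformly from $[0,1]$, and ties go to the highest number. The winner of the first round leaves, and his bid and number are announced.\footnote{The number plays no role in equilibrium, because there are no ties. Announcing it keeps beliefs simple while we rule ties out. In the second price auction the entire announcement is immaterial.} The prices in the two rounds are $P_1$ and $P_2$.

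A \textit{symmetric equilibrium} is a perfect Bayesian equilibrium in which all buyers use the same, possibly mixed, strategy. In the second price auction we also require that buyers bid their values in the second round, as is weakly dominant.

It is convenient to describe a first round strategy by ranks. Let $H$ be the distribution function of a buyer's first round bid. A buyer with bid $b$ and lottery number $\xi$ has \textit{rank} $q=(1-\xi)H(b-)+\xi H(b)$. Ranks are independent and uniform on $[0,1]$, and the highest rank wins. Almost surely the buyer with rank $q$ has bid
\[
B(q)\triangleq\min\{b: H(b)\geq q\},
\]
where $B(0)\triangleq B(0+)$. The function $B$ is nondecreasing and left continuous. The highest rank among a buyer's rivals has distribution function $Q(t)\triangleq t^{N-1}$.

Let $\pi$ be the joint distribution of a buyer's value and rank, and let $S$ be its support. Define
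\[
\mu_t(\cdot)\triangleq\pi(\,\cdot\times[0,t]),\qquad G_t(v)\triangleq\mu_t([0,v]).
\]
The measure $\mu_t$ is atomless, has mass $t$, and grows with $t$. If the first round is won with rank $t$, the values of the losers are independent with distribution $\mu_t/t$. Each loser, whether or not he has deviated, then faces $k\triangleq N-2$ rivals drawn from this distribution.

\section{The Second Round} \label{sec:second}
Fix the winning rank $t\in(0,1]$. Let $V(v,t)$ be the expected utility in the second round of a loser with value $v$. Let $C(t)$ be his expected price if his value exceeds all values in the support of $\mu_t$.

For the second price auction, let $Y_t$ be the highest of $k$ independent draws from $\mu_t/t$. Then
\begin{equation} \label{eq:V-sp}
V(v,t)=\E{u\big(\max\{v-Y_t,0\}\big)},\qquad C(t)=\E{Y_t}.
\end{equation}

For the first price auction, let $x_t(s)\triangleq\min\{v:G_t(v)\geq s\}$ for $0<s\leq t$. Put $\psi(y)\triangleq u(y)/u'(y)$ for $y>0$ and $\psi(y)\triangleq y$ for $y\leq0$, and consider the equation
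\begin{equation} \label{eq:ode}
\gamma'(s)=\frac{k}{s}\,\psi\big(x_t(s)-\gamma(s)\big).
\end{equation}
A \textit{solution} is a bounded, locally absolutely continuous function that satisfies \eqref{eq:ode} almost everywhere. This is the usual equation for risk averse bidding \citep{RS81,MR84}, written in quantiles. Since $\mu_t$ may have gaps in its support, we prove the next lemma in Appendix~\ref{app:second}.

\begin{lemma} \label{lemma:fp}
The following hold for the first price auction.
\begin{enumerate}[(i)]
\item
Equation \eqref{eq:ode} has a unique solution $\gamma_t$ on $(0,t]$. It is increasing, and $x_t(0+)<\gamma_t(s)\leq x_t(s)$. We set $\gamma_t(0)\triangleq x_t(0+)$.
\item
If $x_t\geq x_q$ on $(0,a)$ for some $a\leq\min\{t,q\}$, then $\gamma_t\geq\gamma_q$ on $(0,a]$.
\item
Up to null sets, the only symmetric equilibrium of the second round is to bid $\gamma_t(G_t(v))$. Thus $C(t)=\gamma_t(t)$ and
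\begin{equation} \label{eq:V-fp}
V(v,t)=\max_{0\leq s\leq t}\,(s/t)^k\,u\big(v-\gamma_t(s)\big),
\end{equation}
with the maximum attained at $s=G_t(v)$.
\item
$V$ and $C$ are jointly continuous in $(v,t,\pi)$ for $t>0$, where $\pi$ has the weak topology.
\end{enumerate}
\end{lemma}

The two auctions share the following properties.

\begin{lemma} \label{lemma:V}
In both auctions, for $t>0$:
\begin{enumerate}[(i)]
\item
$V$ is jointly continuous in $(v,t,\pi)$ and nondecreasing in $v$. Also $0\leq V(v,t)\leq u(v)$, and $V(v,t)>0$ if and only if $G_t(v)>0$.
\item
If $b<v$ and $G_t(b)=0$, then $V(v,t)<u(v-b)$.
\item
If $t<t'$ and $G_t(v)=G_{t'}(v)$, then $V(v,t')=(t/t')^kV(v,t)$.
\item
If $G_t(v)=t$, then $C(t)\leq v$ and $V(v,t)\leq u(v-C(t))$, with equality in the first price auction.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:V-sp} and Lemma~\ref{lemma:fp}. In (ii), the buyer almost surely pays more than $b$ if he wins. In (iii), the measures $\mu_t\leq\mu_{t'}$ give the same mass to $[0,v]$, and so they agree on $[0,v]$. The product $t^kV(v,t)$ depends only on this restriction. Indeed, it equals $\int_0^v u(v-y)\,d(G_t(y)^k)$ in the second price auction. In the first price auction it equals $G_t(v)^ku(v-\gamma_t(G_t(v)))$, and Lemma~\ref{lemma:fp}(ii) applies in both directions with $a=G_t(v)$. Part (iv) is Jensen's inequality for \eqref{eq:V-sp}, and is the case $s=t$ of \eqref{eq:V-fp}.
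\end{proof}

\section{Equilibrium in the First Round} \label{sec:first}
The expected utility of a buyer with value $v$ and rank $q$ is
\begin{equation} \label{eq:W}
W(v,q)\triangleq\int_q^1V(v,t)\,dQ(t)+
\begin{cases}
\displaystyle\int_0^q u(v-B(t))\,dQ(t) & \text{(second price),}\\[2mm]
Q(q)\,u(v-B(q)) & \text{(first price).}
\end{cases}
\end{equation}
This formula makes sense for any $\pi$ whose marginals are $F$ and the uniform distribution, and any nondecreasing, left continuous $B:[0,1]\to[0,\vb]$ with $B(0)=B(0+)$. We call such a pair $(\pi,B)$ a \textit{rank equilibrium} if $q$ maximizes $W(v,\cdot)$ for $\pi$-almost every $(v,q)$. The function $W$ is upper semicontinuous, and $\max_qW(v,q)$ is continuous in $v$. Hence, in a rank equilibrium, $q$ maximizes $W(v,\cdot)$ for \textit{every} $(v,q)\in S$.

A buyer can choose his rank only if $B$ has no flat part. On an open interval where $B$ equals a constant $b$, both auctions give
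\begin{equation} \label{eq:phi}
\frac{\partial W(v,t)}{\partial t}=Q'(t)\,\varphi_v(t),\qquad \varphi_v(t)\triangleq u(v-b)-V(v,t).
\end{equation}
The next lemma finds a buyer who does not want to be inside such an interval.

\begin{lemma} \label{lemma:ties}
Let $q_0<q_1$ and $b\in[0,\vb]$, and let $A$ be the support of $\mu_{q_1}-\mu_{q_0}$. There is $v\in A$ such that $\varphi_v$ is either increasing or nowhere zero on $[q_0,q_1]\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $\ell$ be the lowest point in the support of $\mu_{q_1}$. If $b\leq\ell$, take any $v\in A$ with $v>\ell$; one exists because $F$ is atomless. Then $\varphi_v>0$ by Lemma~\ref{lemma:V}(ii).

If $b>\ell$, take $v=\min A$. Then $G_t(v)$ is constant for $t\in[q_0,q_1]$. If this constant is positive, Lemma~\ref{lemma:V}(i) and (iii) show that $V(v,\cdot)$ is decreasing, so $\varphi_v$ is increasing. If it is zero, then $V(v,t)=0$ and $v\leq\ell<b$, so $\varphi_v<0$.
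\end{proof}

\begin{lemma} \label{lemma:rank}
A pair $(\pi,B)$ arises from a symmetric equilibrium if and only if it is a rank equilibrium. In that case $B$ is increasing, so ties have probability zero.
\end{lemma}
\begin{proof}
Take a symmetric equilibrium, and suppose that $H$ has an atom at $b$, covering the ranks $(q_0,q_1)$. Bidding $b$ yields the average of $W(v,\cdot)$ over this interval. Bids just below $b$ approach the payoff $W(v,q_0+)$ and are available if $b>0$. Bids just above $b$ approach $W(v,q_1-)$ and are available if $b<\vb$. For almost every buyer who bids $b$, the average is at least each available limit. By continuity, this also holds for the value $v$ of Lemma~\ref{lemma:ties}.

By \eqref{eq:phi}, this $W(v,\cdot)$ is increasing, or decreasing, or first decreasing and then increasing on the interval. Its average is therefore less than the larger of the two limits. The larger limit is available: if $b=0$ then $\varphi_v\geq0$ and $W(v,\cdot)$ is increasing, and if $b=\vb$ then $\varphi_v\leq0$ and $W(v,\cdot)$ is decreasing. This is a contradiction. Hence $H$ is continuous, and the bid $B(q)$ gives rank $q$ and payoff $W(v,q)$. It follows that $(\pi,B)$ is a rank equilibrium.

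Conversely, take a rank equilibrium, and suppose that $B$ is constant on an open interval containing $[q_0,q_1]$. Take $v$ from Lemma~\ref{lemma:ties}. Then $(v,t)\in S$ for some $t\in[q_0,q_1]$. Since $t$ maximizes $W(v,\cdot)$, we have $\varphi_v(t)=0$. So $\varphi_v$ is increasing on $[q_0,q_1]$, and $t$ is the unique \textit{minimizer} of $W(v,\cdot)$ there. This contradiction shows that $B$ is increasing.

Now let a buyer with value $v$ draw $q$ from $\pi(\cdot\mid v)$ and bid $B(q)$. On the null set of values for which this is not optimal, let him use the smallest maximizer of $W(v,\cdot)$. Let the second round be played as in Section~\ref{sec:second}. After a winning bid outside the range of $B$, let the losers play as for $t=1$; this does not affect the buyer who made the bid. The resulting $H$ is continuous. The bid $B(q)$ yields $W(v,q)$, and any bid $b$ yields at most $W(v,H(b))$. These strategies therefore form a symmetric equilibrium.
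\end{proof}

Lemma~\ref{lemma:rank} lets us treat the first round as a market in which ranks are goods in fixed supply and $B$ lists their prices. Market clearing prices can be found by a fixed point argument. The difficulty is to show that they rise with the rank, and for this we again use the buyer with the lowest value. The details are in Appendix~\ref{app:existence}.

\begin{proposition} \label{prop:existence}
Under Assumptions \ref{as:values} and \ref{as:utility}, the first price auction and the second price auction each have a symmetric equilibrium.
\end{proposition}

\section{Declining Prices} \label{sec:prices}
Fix any symmetric equilibrium. The expected first round payment of a buyer with rank $q$ is
\[
e(q)\triangleq\int_0^qB\,dQ\quad\text{(second price)},\qquad e(q)\triangleq Q(q)B(q)\quad\text{(first price)}.
\]
In both auctions, the expectation of $P_1$ given that the winning rank is $q$ equals $e(q)/Q(q)$.

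We first bound the cost of raising one's rank. Suppose that waiting is no better for some buyer than buying at the price $c(t)$. If he chooses to wait, then winning now must cost at least $c$ on average.

\begin{lemma} \label{lemma:insurance}
Let $(v,q_0)\in S$ and $q_1>q_0$. Let $c$ be a bounded measurable function with $c(t)\leq v$ and $V(v,t)\leq u(v-c(t))$ for $t\in(q_0,q_1)$. Then
\[
e(q_1)-e(q_0)\geq\int_{q_0}^{q_1}c\,dQ.
\]
\end{lemma}
\begin{proof}
Consider the first price auction. Since $W(v,q_0)\geq W(v,0)$, either $q_0=0$ or $B(q_0)\leq v$. The inequality $W(v,q_1)\leq W(v,q_0)$ and Jensen's inequality then give
\begin{align*}
Q(q_1)\,u(v-B(q_1))
&\leq Q(q_0)\,u(v-B(q_0))+\int_{q_0}^{q_1}u(v-c)\,dQ\\
&\leq Q(q_1)\,u\left(v-\frac{e(q_0)+\int_{q_0}^{q_1}c\,dQ}{Q(q_1)}\right).
\end{align*}
The claim follows because $u$ is increasing.

In the second price auction the price of winning now is itself random, and Jensen's inequality is not enough. Let $q'$ be the supremum of the $t\in[q_0,q_1]$ with $B(t)<v$, or $q_0$ if there is none. On $(q',q_1)$ we have $B\geq v\geq c$. On $[q_0,q')$ put $\lambda(t)\triangleq u'(v-B(t))$, which is positive and nondecreasing. By concavity,
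\[
V(v,t)-u(v-B(t))\leq u(v-c(t))-u(v-B(t))\leq\lambda(t)\big(B(t)-c(t)\big).
\]
Since $W(v,s)\leq W(v,q_0)$, it follows that
\begin{equation} \label{eq:partial}
\int_{q_0}^{s}\lambda\,(B-c)\,dQ\geq0\qquad\text{for every }s\in[q_0,q').
\end{equation}
Fix such an $s$. The function $1/\lambda$ is positive, bounded, and nonincreasing on $[q_0,s]$. Up to a null set, it is thus a positive mixture of indicators of intervals $[q_0,s']$ with $s'\leq s$. Taking the same mixture of the inequalities \eqref{eq:partial} gives $\int_{q_0}^s(B-c)\,dQ\geq0$. Let $s$ increase to $q'$ and add the integral over $(q',q_1)$.
\end{proof}

We apply Lemma~\ref{lemma:insurance} to the buyers who set records as the rank increases. Define
\[
m(t)\triangleq\max\{v:(v,q)\in S\text{ for some }q\leq t\}.
\]
Since $S$ is compact and contains a point of every rank, $m$ is well-defined, nondecreasing, and right continuous. Also $G_t(m(t))=t$.

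\begin{lemma} \label{lemma:record}
Let $c$ be measurable, with $0\leq c(t)\leq m(t)$ and $V(m(t),t)\leq u(m(t)-c(t))$ for $t\in(0,1)$. Then $e(q)\geq\int_0^qc\,dQ$ for every $q$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and put $t_0=0$. Given $t_i<1$, let $v_i=m(t_i)$, and let $t_{i+1}$ be the smallest $t$ with $m(t)\geq v_i+\epsilon$, or $1$ if there is none. This sequence increases and reaches $1$ in finitely many steps. For $t_i<1$, the value $v_i$ occurs at no rank below $t_i$, so $(v_i,t_i)\in S$.

For $t\in(t_i,t_{i+1})$ we have $v_i\leq m(t)<v_i+\epsilon$. Hence $c(t)-\epsilon\leq v_i$, and
\[
V(v_i,t)\leq V(m(t),t)\leq u(m(t)-c(t))\leq u\big(v_i-(c(t)-\epsilon)\big).
\]
For each $t_i<q$, apply Lemma~\ref{lemma:insurance} to $v_i$ and $c-\epsilon$ on the interval from $t_i$ to $\min\{t_{i+1},q\}$. Summing gives $e(q)\geq\int_0^qc\,dQ-\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

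Lemma~\ref{lemma:record} never compares the risk attitudes of two different buyers. This is why the dependence of risk aversion on wealth plays no part in what follows.

\subsection{The second price auction}
Let $r(t)$ be the premium that a buyer with value $m(t)$ would pay to replace the random price $Y_t$ by its mean:
\[
u\big(m(t)-C(t)-r(t)\big)=\E{u(m(t)-Y_t)}.
\]
By Jensen's inequality, $r(t)\geq0$. Since $Y_t$ is atomless, $r(t)>0$ if $u$ is strictly concave.

\begin{proposition} \label{prop:sp}
In every symmetric equilibrium of the second price auction, for almost every $q$,
\begin{equation} \label{eq:sp}
\E{P_1-P_2\mid\text{the winning bid is }B(q)}\geq\frac{1}{Q(q)}\int_0^qr\,dQ.
\end{equation}
In particular, $\E{P_1}\geq\E{P_2}$, and the inequality is strict if $u$ is strictly concave.
\end{proposition}
\begin{proof}
Condition on the winning rank $q$. Lemma~\ref{lemma:record} with $c=C+r$ shows that the expectation of $P_1$ is at least $\int_0^q(C+r)\,dQ/Q(q)$.

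The highest losing rank $T$ has distribution function $Q/Q(q)$ on $[0,q]$. Given $T=t$, the values of the other $k$ losers are independent with distribution $\mu_t/t$. The price $P_2$ is the second highest value among all $k+1$ losers, so it is at most the highest value among these $k$. The expectation of $P_2$ is therefore at most $\int_0^qC\,dQ/Q(q)$.
\end{proof}

In the increasing equilibrium of McAfee and Vincent, when it exists, $B=C+r$ and \eqref{eq:sp} holds with equality. Their formula for the decline thus survives as a lower bound in all symmetric equilibria.

\subsection{The first price auction}
Here the bids in the second round depend on beliefs, so we must also compare the second round after different announcements.

\begin{proposition} \label{prop:fp}
In every symmetric equilibrium of the first price auction,
\[
\E{P_2\mid P_1}\leq P_1\quad\text{almost surely.}
\]
If $u$ is strictly concave, then $\E{P_1}>\E{P_2}$.
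\end{proposition}
\begin{proof}
Since $B$ is increasing, conditioning on $P_1=B(q)$ is the same as conditioning on the winning rank $q$. The numbers $G_q(v)$ of the $N-1$ losers are then independent and uniform on $[0,q]$, and $P_2$ is $\gamma_q$ evaluated at the largest of them.

For $t\leq q$ we have $\mu_t\leq\mu_q$, and so $x_t\geq x_q$ on $(0,t]$. Lemma~\ref{lemma:fp}(ii) gives $\gamma_q(t)\leq\gamma_t(t)=C(t)$. By Lemma~\ref{lemma:V}(iv), Lemma~\ref{lemma:record} applies with $c=C$. Hence
\begin{equation} \label{eq:fp}
Q(q)\,\E{P_2\mid P_1=B(q)}=\int_0^q\gamma_q\,dQ\leq\int_0^qC\,dQ\leq Q(q)B(q).
\end{equation}

Now let $u$ be strictly concave, and suppose that $\E{P_1}=\E{P_2}$. The last inequality in \eqref{eq:fp} is then an equality for almost every $q$, and by left continuity for every $q$. Since $C$ is continuous, $B$ is continuously differentiable on $(0,1)$, with $QB'=Q'(C-B)$. As $B$ is increasing, $C(t_0)>B(t_0)$ for some $t_0\in(0,1)$.

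Let $v=m(t_0)$. For $0<t\leq t_0$, Lemma~\ref{lemma:V}(iv) gives $C(t)\leq v$ and $V(v,t)=u(v-C(t))$. Also $B(t)\leq B(t_0)<v$. Differentiating \eqref{eq:W},
\[
\frac{\partial W(v,t)}{\partial t}=Q'(t)\Big[u(v-B(t))-u'(v-B(t))\big(C(t)-B(t)\big)-u(v-C(t))\Big].
\]
By strict concavity, this is nonnegative on $(0,t_0]$ and positive at $t_0$. No rank in $[0,t_0]$ is therefore optimal for $v$. This contradicts the definition of $m(t_0)$.
\end{proof}

\section{Discussion} \label{sec:discussion}

\noindent\textbf{The level of prices:}
In the efficient equilibrium with risk neutral buyers, both expected prices equal the expected third highest value. With risk aversion, both are at least this large. In the second price auction, $P_2$ is the second highest value among the losers, which is at least the third highest overall. In the first price auction, $\psi(y)\geq y$ and \eqref{eq:ode} give $s^k\gamma_q(s)\geq\int_0^sx_q(y)\,d(y^k)$. Second round bids are thus at least the risk neutral bids, and $\E{P_2}$ is at least the expected second highest value among the losers. Propositions \ref{prop:sp} and \ref{prop:fp} carry these bounds over to $P_1$.

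\medskip
\noindent\textbf{Privately known risk attitudes:}
Consider the second price auction with types $\theta$ drawn independently from a compact metric space. Type $\theta$ has a value $v(\theta)$ and a utility function $u_\theta$. Assume that $v(\theta)$ and $u_\theta(x)$ are continuous in $(\theta,x)$, that the value satisfies Assumption~\ref{as:values}, and that each $u_\theta$ satisfies Assumption~\ref{as:utility}. No single crossing condition is imposed.

Propositions \ref{prop:existence} and \ref{prop:sp} continue to hold, with $r(t)$ replaced by its minimum over the functions $u_\theta$. In the proofs, let $\pi$, $S$, and the measures $\sigma_i$ of Appendix~\ref{app:existence} refer to types. Wherever a lowest or highest value is selected, select a type with that value. Nothing else changes, because each step uses the utility of a single type, and rivals enter only through their bids and values. By compactness, the minimum premium is positive if every $u_\theta$ is strictly concave. Our argument for the first price auction does not extend in this way, since Lemma~\ref{lemma:fp} orders the second round bids by value.

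\medskip
\noindent\textbf{Several objects in each round:}
Suppose that $n_1$ objects are sold in the first round and $n_2$ in the second, each time at the highest losing bid, with $n_1+n_2<N$. Let $Q$ be the distribution function of the $n_1$th highest of $N-1$ ranks. Let $Y_t$ be the $n_2$th highest of $N-1-n_1$ draws from $\mu_t/t$. Then \eqref{eq:V-sp} and \eqref{eq:W} still hold. Lemma~\ref{lemma:V}(iii) was used only to show that $V(v,\cdot)$ is decreasing while $G_t(v)$ is constant and positive. This remains true, because the probability that $Y_t\leq y$ is an increasing function of $G_t(y)/t$. Lemmas \ref{lemma:ties}--\ref{lemma:record} and Proposition~\ref{prop:existence} follow as before.

The highest losing rank $T$ now has density $(N/n_1)(1-t)Q'(t)$. Lemma~\ref{lemma:record} gives
\[
\E{B(T)-C(T)-r(T)}=\frac{N}{n_1}\int_0^1\!\!\int_0^q(B-C-r)\,dQ\,dq\geq0.
\]
Removing the buyer with rank $T$ shows, as in Proposition~\ref{prop:sp}, that $\E{P_2}\leq\E{C(T)}$. Hence $\E{P_1-P_2}\geq\E{r(T)}$ for any numbers of objects.

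\medskip
\noindent\textbf{More than two rounds:}
In a longer auction with the same announcements, the buyers who reach the last two rounds have independent values with a common atomless distribution. Their own earlier bids serve only as randomizing devices. Propositions \ref{prop:sp} and \ref{prop:fp} therefore apply to the last two prices in any symmetric equilibrium. We have not proved existence for three or more rounds, nor a decline between earlier rounds. The obstacle is that the buyer with the highest value may himself prefer to wait again, so that Lemma~\ref{lemma:V}(iv) has no evident counterpart. We also make no claim about uniqueness or about asymmetric equilibria.

\section{Conclusions} \label{sec:conclusions}
In the model of McAfee and Vincent, risk aversion alone makes prices decline. A symmetric equilibrium exists however risk aversion varies with wealth, and every symmetric equilibrium has a declining expected price under both payment rules. Decreasing absolute risk aversion makes the equilibrium nonmonotone, but it cannot reverse the trend. The implausibility of nondecreasing absolute risk aversion is therefore not a reason to reject Ashenfelter's explanation of the anomaly.

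\appendix

\section{Proof of Lemma \ref{lemma:fp}} \label{app:second}
The function $\psi$ is continuous. For $y>y'\geq0$, concavity gives $u(y)\geq u(y')+u'(y)(y-y')$. Dividing by $u'(y)$ and using the monotonicity of $u'$, we get
\begin{equation} \label{eq:psi}
\psi(y)-\psi(y')\geq y-y'.
\end{equation}
This extends to all real $y>y'$. We study \eqref{eq:ode} with $x_t$ replaced by any nondecreasing function $x$ with values in $[0,\vb]$.

\medskip
\noindent\textit{Parts (i) and (ii).}
Let $\gamma$ and $\tilde\gamma$ be solutions for $x$ and $\tilde x$, where $x\leq\tilde x$ on $(0,a)$, and let $\Delta=\gamma-\tilde\gamma$. By \eqref{eq:psi}, $\Delta'\leq-k\Delta/s$ almost everywhere on the set where $\Delta>0$. So $s^k\max\{\Delta(s),0\}$ is nonincreasing. It tends to zero as $s\to0$, and hence it vanishes. This proves (ii) and uniqueness.

For existence, start the equation at $s=\delta>0$ from the value $x(0+)$, using Carath\'eodory's existence theorem. The solution never exceeds $x$, because $x$ is nondecreasing and the derivative is negative wherever it does. It is thus nondecreasing, stays in $[x(0+),x(s)]$, and has slope at most $k\psi(\vb)/s$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly as $\delta\to0$. By dominated convergence, the limit is a solution, and it obeys the same bounds. If $\gamma_t$ were constant on an interval, then $x_t=\gamma_t$ almost everywhere on it. This is impossible, since $\mu_t$ is atomless and so $x_t$ is increasing. This proves (i).

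\medskip
\noindent\textit{Part (iii).}
Write $x$, $\gamma$, and $G$ for $x_t$, $\gamma_t$, and $G_t$. Suppose that the rivals bid $\gamma(G(\cdot))$. The bid $\gamma(s)$ wins with probability $(s/t)^k$, and bids outside the range of $\gamma$ do no better than its endpoints. Where $\gamma(s)<v$, almost everywhere,
\begin{equation} \label{eq:foc}
\frac{d}{ds}\Big[s^ku(v-\gamma(s))\Big]=ks^{k-1}u'(v-\gamma(s))\Big[\psi(v-\gamma(s))-\psi(x(s)-\gamma(s))\Big].
\end{equation}
This is positive for $s<G(v)$, where $\gamma(s)\leq x(s)<v$, and negative for $s>G(v)$, where $x(s)>v$. Where $\gamma(s)\geq v$, the payoff is at most zero. So $s=G(v)$ is optimal. This gives an equilibrium and \eqref{eq:V-fp}.

Now take any symmetric equilibrium, possibly mixed. Its bid distribution has no atom $b$: buyers at the atom with $v>b$ would bid slightly more, those with $v<b$ would lose money, and $v=b$ has probability zero. Almost every bid thus wins with positive probability, and so does not exceed the buyer's value. It follows that every $v>x(0+)$ has a positive payoff, obtainable by bidding between $x(0+)$ and $v$.

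For $b>b'$, the ratio $u(v-b)/u(v-b')$ is increasing in $v>b$, because $u'/u=1/\psi$ is decreasing. If a buyer with a positive payoff finds $b$ optimal, then every higher value strictly prefers $b$ to $b'$. Bids are therefore ordered by values. For almost every $s$, the value $x(s)$ bids $\hat\gamma(s)$, where $\hat\gamma(s)$ is the $(s/t)$-quantile of the bid distribution. This buyer does not gain by bidding $\hat\gamma(s')$ for $s'<s$, so
\[
u'(\vb)\big(\hat\gamma(s)-\hat\gamma(s')\big)\leq u\big(x(s)-\hat\gamma(s')\big)-u\big(x(s)-\hat\gamma(s)\big)\leq\big((s/s')^k-1\big)\,u(\vb).
\]
Since $\hat\gamma$ is monotone, it is locally Lipschitz on $(0,t)$. At almost every $s$, the first order condition for the value $x(s)$ is \eqref{eq:ode}. By uniqueness, $\hat\gamma=\gamma$.

\medskip
\noindent\textit{Part (iv).}
Extend $x_t$ to $(0,1]$ by the value $\vb$, and extend $\gamma_t$ as the corresponding solution. Let $(t^j,\pi^j)\to(t,\pi)$ with $t>0$. The rank is uniform under each $\pi^j$, so $\mu^j_{t^j}\to\mu_t$ weakly, and the extended quantile functions converge almost everywhere. The compactness argument above, together with uniqueness, shows that the extended solutions converge uniformly on compact subsets of $(0,1]$. This gives the continuity of $C$. It also gives the continuity of \eqref{eq:V-fp}, since the terms with $s$ near zero are uniformly small. \eop

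\section{Proof of Proposition \ref{prop:existence}} \label{app:existence}
By Lemma~\ref{lemma:rank}, it suffices to find a rank equilibrium. We divide the ranks into $M\geq2$ blocks, find prices that clear the market for blocks, show that these prices are nondecreasing, and let $M$ grow. We use the theorem of \citet{Fan52} and \citet{Gli52}: an upper hemicontinuous correspondence with nonempty, closed, convex values from a nonempty, compact, convex subset of a locally convex Hausdorff space to itself has a fixed point.

Put $q_i=i/M$ and $a_i=Q(q_i)-Q(q_{i-1})$. Let $\Sigma$ be the set of tuples $\sigma=(\sigma_0,\ldots,\sigma_{M-1})$ of nonnegative measures with sum $F$. It is convex and weakly compact. Write $|\sigma_i|$ for the mass of $\sigma_i$. Divide $[0,1]$ into consecutive intervals of lengths $|\sigma_0|,\ldots,|\sigma_{M-1}|$, and give the buyers in $\sigma_i$ a uniform rank in the corresponding interval. This defines a distribution $\pi_\sigma$ that is continuous in $\sigma$. Let $V_i(v)$ be $V(v,q_i)$ computed under $\pi_\sigma$.

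Let $p=(p_1,\ldots,p_{M-1})\in[-1,\vb+1]^{M-1}$, and put $p_0=0$. The payoff from block $i$ is
\[
w_i(v)\triangleq\sum_{l=i+1}^{M}a_lV_l(v)+
\begin{cases}
\sum_{l=1}^{i}a_l\,u(v-p_l) & \text{(second price),}\\[1mm]
Q(q_i)\,u(v-p_i) & \text{(first price).}
\end{cases}
\]
With $\kappa=0$ for the second price auction and $\kappa=1$ for the first price auction,
\begin{equation} \label{eq:step}
w_i(v)-w_{i-1}(v)=a_i\big[u(v-p_i)-V_i(v)\big]+\kappa\,Q(q_{i-1})\big[u(v-p_i)-u(v-p_{i-1})\big].
\end{equation}
The last term is nonpositive if $p_i\geq p_{i-1}$, nonnegative if $p_i\leq p_{i-1}$, and zero if $i=1$.

\begin{lemma} \label{lemma:clear}
There is a pair $(\sigma,p)$ such that $|\sigma_i|=1/M$ for each $i$, and block $i$ is optimal for every value in the support of $\sigma_i$.
\end{lemma}
\begin{proof}
Let $z_i=q_i-\sum_{l<i}|\sigma_l|$ be the excess demand for the blocks $i$ and above. Then $z_0=z_M=0$ and $|\sigma_i|=1/M+z_i-z_{i+1}$. Map $(\sigma,p)$ to the set of pairs $(\sigma',p')$ in which $\sigma'$ maximizes $\sum_i\int w_i\,d\sigma'_i$ and $p'$ maximizes $\sum_ip'_iz_i$. Both objectives are affine in the new variables, and they are jointly continuous by Lemma~\ref{lemma:V}(i). Hence there is a fixed point. At a fixed point, block $i$ is optimal for $\sigma_i$-almost every value, and by continuity on the whole support of $\sigma_i$.

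Suppose that some $z_i>0$, and take the largest such $i$. Then $|\sigma_i|>0$ and $p_i=\vb+1$. But \eqref{eq:step} is then negative for every $v$, so nobody chooses block $i$. Suppose next that some $z_i<0$, and take the smallest such $i$. Then $|\sigma_{i-1}|>0$ and $p_i=-1$. But \eqref{eq:step} is then positive for every $v$, because $V_i(v)\leq u(v)$, so nobody chooses block $i-1$. Thus every $z_i$ is zero.
\end{proof}

\begin{lemma} \label{lemma:monotone}
The prices in Lemma~\ref{lemma:clear} satisfy $0\leq p_1\leq\cdots\leq p_{M-1}\leq\vb$.
\end{lemma}
\begin{proof}
A value $v$ in block $0$ does not prefer block $1$. So $u(v-p_1)\leq V_1(v)\leq u(v)$, and $p_1\geq p_0=0$.

Suppose that $p_i\geq p_{i-1}$, and let $v$ be the lowest value in the support of $\sigma_i$. Since $w_i(v)\geq w_{i-1}(v)$, \eqref{eq:step} gives $u(v-p_i)\geq V_i(v)\geq0$. In particular, $p_i\leq\vb$. Block $i$ has no mass on $[0,v]$, so $V_{i+1}(v)\leq V_i(v)$ by Lemma~\ref{lemma:V}(iii). If $i<M-1$ and $p_{i+1}<p_i$, then
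\[
u(v-p_{i+1})>u(v-p_i)\geq V_i(v)\geq V_{i+1}(v).
\]
By \eqref{eq:step}, $v$ would then strictly prefer block $i+1$. Hence $p_{i+1}\geq p_i$, and the lemma follows by induction.
\end{proof}

We now pass to the limit. For each $M$, let $\pi^M=\pi_\sigma$, and let $B^M(q)=p_i$ for $q\in[q_i,q_{i+1})$. Along a subsequence, $\pi^M$ converges weakly to some $\pi$ with the same marginals. By Lemma~\ref{lemma:monotone} and Helly's theorem, we may also assume that $B^M$ converges to a nondecreasing, left continuous $B:[0,1]\to[0,\vb]$, with $B(0)=B(0+)$, at each continuity point of $B$ in $(0,1)$.

Let $(v,q)$ be in the support of $\pi$, and let $q$ and $q'$ be such continuity points. By weak convergence there are blocks $i=i(M)$, and values $v^M$ in the support of $\sigma_i$, with $(v^M,q_i)\to(v,q)$. Choose blocks $i'=i'(M)$ with $q_{i'}\to q'$. Lemma~\ref{lemma:V}(i) and bounded convergence give
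\[
w_i(v^M)\to W(v,q),\qquad w_{i'}(v^M)\to W(v,q').
\]
Since $w_i(v^M)\geq w_{i'}(v^M)$, we get $W(v,q)\geq W(v,q')$. This extends to all $q'\in[0,1]$, because $W(v,\cdot)$ is left continuous on $(0,1]$ and continuous at $0$. Almost every rank $q$ is a continuity point of $B$. Hence $(\pi,B)$ is a rank equilibrium. \eop

\end{document}
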